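# Derived Knörrer periodicity over noetherian stacks, and exactly when it holds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirano proved derived Knörrer periodicity for a smooth quasi-projective variety in characteristic zero, a reductive group, a regular section, and a potential that is flat on the zero locus. We prove it over every noetherian algebraic stack with affine diagonal, assuming only that the section is regular. With the derived zero locus, regularity is unnecessary and an arbitrary quadratic term may be added. For the classical zero locus, on a class of stacks containing all of Hirano's, we show that the Knörrer functor is an equivalence if and only if the section is regular at the critical points of the restricted potential. This criterion extends to nonlinear potentials. No idempotent completions are taken.

## 1. Introduction

### 1.1. Setting

A *stack* means a noetherian algebraic stack with affine diagonal. There is no ground field. An example is $[U/G]$, where $U$ is a separated noetherian scheme and $G$ is a flat affine group scheme of finite type over a noetherian base ring.

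Let $L$ be a line bundle on a stack $X$ and let $W\in\Gamma(X,L)$. We write $\mathrm{Dcoh}(X,W)$ for the derived category of coherent factorizations $M^{-1}\to M^0\to M^{-1}\otimes L$ of $W$, recalled in §2. For $X=[U/G]$ and $L=\mathcal O(\chi)$, this is Hirano's $\mathrm{Dcoh}_G(U,\chi,W)$.

Let $E$ be a vector bundle of rank $r$ and $s:E\to\mathcal O_X$ a section of $E^\vee$. Let $Z$ be its zero locus, with ideal $I=s(E)$. Put
$$w=W|_Z,\qquad V=\operatorname{Spec}_X\operatorname{Sym}\big((E\otimes L)^\vee\big),\qquad C=V|_Z,$$
and let $Z\xleftarrow{p}C\xrightarrow{i}V$ be the natural maps. The section $s$ defines a fibrewise linear section $Q_s$ of $L$ on $V$. The *Knörrer functor* is
$$\Theta=i_*p^*:\mathrm{Dcoh}(Z,w)\longrightarrow\mathrm{Dcoh}(V,W+Q_s).$$

We call $s$ *regular at* a point of $Z$, taken on a smooth atlas, if its $r$ components form a regular sequence in the local ring of the atlas. It is *regular* if this holds at every such point.

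### 1.2. Previous results

Extending theorems of Knörrer [K], Orlov [O], Isik [I] and Shipman [S], Hirano [H, Theorem 4.2] proved that $\Theta$ is an equivalence under the following hypotheses:

- $X=[U/G]$ over an algebraically closed field of characteristic zero;
- $U$ is smooth and quasi-projective, and $G$ is reductive;
- $w$ is flat;
- $s$ is regular.

This is the strongest statement I know for general $W$. It remains the reference in current work, for example [C, N].

More is known for $W=0$ over a smooth base in characteristic zero. With an additional $\mathbb G_m$-grading there are versions for the derived zero locus of an arbitrary section; see Arkhipov–Kanstrup [AK] and Toda [T1, Theorem 2.3.3]. Without that grading, Toda [T2, Theorem 1.1] proved such a version over smooth affine complex schemes, for coderived categories and for the idempotent completions of the coherent categories.

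Fibrewise quadratic potentials were related to Clifford algebras by Buchweitz–Eisenbud–Herzog [BEH], and in families by Preygel [Pr, §9], Rennemo [R, §7] and Teleman [Te], among others. Crossley [C] treats degenerate rank one forms with an added potential over a smooth complex base.

### 1.3. New results

**Theorem A.** *For every stack $X$, every $L$ and $W$, and every regular section $s$, the functor $\Theta$ is an equivalence.*

Thus $X$ may be singular, non-reduced, or of positive or mixed characteristic. Its stabilizers need not be reductive, it need not have enough vector bundles, and $w$ may be a zero divisor.

Now let $s$ be arbitrary. Let $\beta:E\to L^{-1}$ be any quadratic form, viewed also as a fibrewise quadratic section of $L$ on $V$. Let $\mathcal O_L=\bigoplus_{n\in\mathbb Z}L^n$, with $L$ in degree $2$. Let $\mathrm{Cl}(\beta)$ be the $\mathcal O_L$-algebra generated by $E$ in degree $-1$, with relations $e^2=\beta(e)$. It has an odd derivation $\delta$ with $\delta(e)=s(e)$, and $\delta^2=0$.

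**Theorem B.** *For every stack $X$ and all $L,W,s,\beta$, there is an equivalence*
$$\Phi:\mathrm{Dcoh}(\mathrm{Cl}(\beta),\delta,W)\xrightarrow{\ \sim\ }\mathrm{Dcoh}(V,W+Q_s+\beta),$$
*and likewise for the coderived categories. The left side is formed from coherent modules with curvature $W$.*

For $\beta=0$ the algebra is the Koszul algebra of the derived zero locus $\mathbf Z$, and we denote the left side by $\mathrm{Dcoh}(\mathbf Z,W)$. So
$$\mathrm{Dcoh}(\mathbf Z,W)\simeq\mathrm{Dcoh}(V,W+Q_s)$$
with no condition on $s$ or $W$.

Next we determine when the classical zero locus suffices. An *atlas* is a smooth surjection $u:U\to X$ from a noetherian scheme. Call it *split* if $u$ is affine and $\mathcal O_X\to u_*\mathcal O_U$ has an $\mathcal O_X$-linear retraction. If $X$ is a scheme, its identity is a split atlas. So is $U\to[U/G]$ for a smooth linearly reductive group over a field, by the Reynolds operator. This covers Hirano's setting.

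A point $z$ of $Z_U=Z\times_XU$, closed or not, is *critical* if $w\in\mathfrak m_z^2L$. Here $\mathfrak m_z$ is the maximal ideal of $\mathcal O_{Z_U,z}$.

**Theorem C.** *Suppose $U\to X$ is a split atlas. The following are equivalent:*

1. *$\Theta$ is an equivalence;*
2. *$\Theta$ is fully faithful;*
3. *$s$ is regular at every critical point of $Z_U$.*

The hypothesis on the atlas cannot be dropped (Example 6.3).

Finally, only the first-order behaviour of the potential along $C$ matters. Let $Z\subset X$ be any closed substack with ideal $I$, and let $w\in\Gamma(Z,L)$. A *first-order model of rank $r$* is a flat, separated, finite type morphism $q:Y\to X$, representable by schemes, together with $f\in\Gamma(Y,q^*L)$, such that:

- **(M1)** $p:C=q^{-1}(Z)\to Z$ is a torsor under a vector bundle of rank $r$, and $f|_C=p^*w$.
- **(M2)** Smooth-locally on $X$ near $Z$, there are affine fibre coordinates $t_1,\dots,t_r$ on $C$, generators $s_1,\dots,s_r$ of $I$, and a lift $W$ of $w$, with
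$$f\equiv W+\sum t_js_j\pmod{I^2\mathcal O_Y}.$$

No global $E$, $s$ or $W$ is required. Let $\mathrm{Dcoh}(Y,f)_C$ be the category formed from factorizations supported set-theoretically on $C$. It is a full subcategory of $\mathrm{Dcoh}(Y,f)$ by Lemma 2.1.

**Theorem D.** *For a first-order model, with inclusion $i:C\to Y$, and an atlas $U\to X$, consider the conditions:*

- **(a)** *$\Theta=i_*p^*:\mathrm{Dcoh}(Z,w)\to\mathrm{Dcoh}(Y,f)_C$ is an equivalence;*
- **(b)** *$\Theta$ is fully faithful;*
- **(c)** *at every critical point $z$, the ideal $I\mathcal O_{U,z}$ is generated by a regular sequence of length $r$.*

*Then (a) $\Leftrightarrow$ (b) $\Rightarrow$ (c). If the atlas is split, all three are equivalent.*

### 1.4. Methods and their sources

The functors in Theorem B are the usual Koszul duality functors; compare [MR, Po, T1]. The framework of §2, including Lemma 2.1 and the free contractible modules used in Lemma 2.2, comes from Positselski [Po] and Efimov–Positselski [EP]. Folding Koszul modules into factorizations appears in [BRTV]. Descent along a split atlas follows Hirano's use of reductivity.

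The main tool is an elementary lemma about filtrations that the differential raises by one step. It replaces the singularity categories and the compactification used in [H].

## 2. Curved modules

Quasi-coherent sheaves on a stack form a Grothendieck category [St, Tag 0781]. Each is the directed union of its coherent subsheaves [LMB, Proposition 15.4]. All sheaves below are quasi-coherent, and we use the Koszul sign rule.

A *curved algebra* $(B,\delta,c)$ consists of:

- a graded $\mathcal O_L$-algebra $B$, either commutative of finite type or finite as a module;
- an $\mathcal O_L$-linear derivation $\delta$ of degree $1$, with $\delta^2=0$;
- a central section $c$ of degree $2$, with $\delta c=0$.

Graded $B$-modules form a locally noetherian category. A *curved module* is a graded $B$-module $M$ with an operator $D$ of degree $1$ such that
$$D(bm)=\delta(b)m+(-1)^{|b|}bDm,\qquad D^2=c.$$
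It is *coherent* if it is locally finitely generated over $B$. If $F\subset M$ is a coherent graded submodule, then $F+DF$ is a coherent curved submodule. So every curved module is a directed union of coherent ones. Factorizations of $W$ are the curved modules over $(\mathcal O_L,0,W)$.

Let $\mathrm{Ho}$ be the homotopy category of curved modules. The category $\mathrm{Dcoh}$ is the quotient of its coherent part by the thick subcategory generated by totalizations of short exact sequences of coherent curved modules. Objects of that subcategory are called *absolutely acyclic*.

The *coderived category* $\mathrm{D^{co}}$ is the quotient of $\mathrm{Ho}$ by the smallest thick subcategory that contains all totalizations of short exact sequences and is closed under direct sums. Its objects are called *coacyclic*.

Short exact sequences give distinguished triangles in both quotients. For a countable increasing union $M=\bigcup M_n$ we will use the telescope sequence
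$$0\to\bigoplus M_n\to\bigoplus M_n\to M\to0.\tag{2.1}$$

The word *generate*, without qualification, means generate using shifts, cones and isomorphisms, but not direct summands. A fully faithful exact functor whose image generates the target is an equivalence.

**Lemma 2.1.**

1. *$\mathrm{Dcoh}\to\mathrm{D^{co}}$ is fully faithful. For coherent $M$, the functor $\operatorname{Hom}_{\mathrm{D^{co}}}(M,-)$ commutes with filtered colimits of curved modules.*
2. *If a curved module $J$ is injective as a graded $B$-module, then $\operatorname{Hom}_{\mathrm{Ho}}(M,J)=\operatorname{Hom}_{\mathrm{D^{co}}}(M,J)$ for all $M$.*
3. *For a closed substack $C\subset Y$, the functor $\mathrm{Dcoh}(Y,f)_C\to\mathrm{Dcoh}(Y,f)$ is fully faithful. Here the source is defined using only factorizations, and exact sequences of factorizations, supported on $C$.*

*Proof.* Let $\mathcal S_0\subset\mathcal S$ be full triangulated subcategories of a triangulated category. Consider the objects $T$ such that every morphism $S\to T$ with $S\in\mathcal S$ factors through an object of $\mathcal S_0$. Equivalently, each such morphism is killed by some $S'\to S$ with cone in $\mathcal S_0$. These objects form a thick subcategory. Indeed, given a triangle $T_1\to T_2\to T_3$ and a map $S\to T_2$, first kill the composite to $T_3$, and then kill a lift to $T_1$.

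(1) Take $\mathcal S$ to be the coherent modules and $\mathcal S_0$ the absolutely acyclic ones. The resulting thick subcategory is closed under direct sums, because a map from a coherent module lands in a finite subsum. It contains all totalizations of short exact sequences, because these are directed unions of coherent such totalizations. Hence it contains every coacyclic module.

It follows that for coherent $M$,
$$\operatorname{Hom}_{\mathrm{D^{co}}}(M,N)=\varinjlim_{M'\to M}\operatorname{Hom}_{\mathrm{Ho}}(M',N),$$
where $M'$ is coherent and $M'\to M$ has absolutely acyclic cone. Both assertions follow from this formula.

(2) The functor $\operatorname{Hom}^\bullet_B(-,J)$ is exact and takes sums to products. So it takes coacyclic modules to acyclic complexes.

(3) Apply the dual of the first paragraph. It suffices to factor any morphism from the totalization of a coherent exact sequence $0\to M'\to M\to M''\to0$ to a coherent $N$ supported on $C$ through such a totalization supported on $C$.

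Let $\mathcal I$ be the ideal of $C$, with $\mathcal I^mN=0$. By Artin–Rees, $M'\cap\mathcal I^nM\subset\mathcal I^mM'$ for some $n\ge m$. The morphism then factors through the totalization of
$$0\to M'/(M'\cap\mathcal I^nM)\to M/\mathcal I^nM\to M''/\mathcal I^nM''\to0.\qquad\square$$

An *admissible filtration* of a curved module $M$ is an increasing exhaustive filtration by graded $B$-submodules $F_n$ such that
$$F_n=0\ \text{ for } n\ll0,\qquad DF_n\subset F_{n+1}.$$
The induced maps $\bar D:\operatorname{gr}_nM\to\operatorname{gr}_{n+1}M$ form a complex, because $D^2=c$ preserves each $F_n$. Write $H^n(\operatorname{gr}M)$ for its cohomology at $\operatorname{gr}_n$. Each $T_n=F_n+DF_n$ is a curved submodule of $M$.

**Lemma 2.2.** *There are exact sequences of curved modules*
$$0\to H_n\to G_n\to T_n/T_{n-1}\to0$$
*in which $G_n$ is contractible and $H_n$ is isomorphic, as a graded $B$-module, to a shift of $H^n(\operatorname{gr}M)$. All terms are coherent if $F_n$ is. Moreover:*

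1. *If $H^n(\operatorname{gr}M)=0$ for all $n>m$, then $T_m\to M$ is invertible in $\mathrm{D^{co}}$.*
2. *A filtered morphism that induces a quasi-isomorphism on $\operatorname{gr}$ is invertible in $\mathrm{D^{co}}$.*

*Proof.* Put $N=F_n/T_{n-1}$, a graded $B$-module. Let $G_n$ consist of formal expressions $x+dy$ with $x,y\in N$, subject to
$$D(x+dy)=cy+dx,\qquad b\cdot dy=(-1)^{|b|}\big(d(by)-\delta(b)y\big).$$
The $B$-linear operator $h(x+dy)=y$ of degree $-1$ contracts $G_n$.

The map $x+dy\mapsto x+Dy$ is a surjection of curved modules $G_n\to T_n/T_{n-1}$, and it is injective on $N$. Let $H_n$ be its kernel. Then $h$ maps $H_n$ isomorphically onto
$$\{y\in F_n:Dy\in F_n\}/(F_{n-1}+DF_{n-1})=H^n(\operatorname{gr}M).$$

In (1), the quotients $T_n/T_{n-1}$ with $n>m$ are contractible. So every $T_n/T_m$ is coacyclic, and so is their union $M/T_m$, by (2.1).

For (2), filter the cone of $M\to M'$ by $F_nM'\oplus F_{n+1}M[1]$. Its associated graded complex is exact. Apply (1) with $m\ll0$. $\square$

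A sheaf $\mathcal F$ killed by $W$ defines the factorization $\mathcal F\otimes\mathcal O_L$ with $D=0$, which we also denote by $\mathcal F$.

**Corollary 2.3.** *$\mathrm{Dcoh}(X,W)$ is generated by the coherent sheaves killed by $W$. The same holds with supports in a closed substack.*

*Proof.* Filter a coherent factorization $M$ by $F_{-1}=0$, $F_0=M^{\mathrm{even}}$ and $F_1=M$. By Lemma 2.2, $M$ lies in the subcategory generated by $H_0$ and $H_1$. Each of these is concentrated in one parity, so it has $D=0$ and is killed by $W$. Its support lies in that of $M$. $\square$

## 3. Proof of Theorem B

In this section, unlabelled tensor products and $\mathcal Hom$ sheaves of $\mathcal O_L$-modules are over $\mathcal O_L$.

Let $A=\operatorname{Sym}(E^\vee)\otimes_{\mathcal O_X}\mathcal O_L$, with $E^\vee$ in degree $2$. Let $A_{\le n}$ be the part of polynomial degree at most $n$. Factorizations of $f=W+Q_s+\beta$ on $V$ are the curved modules over $(A,0,f)$.

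Put $B=\mathrm{Cl}(\beta)$, and let $B_{<j}$ be the span of products of fewer than $j$ sections of $E$. By the Poincaré–Birkhoff–Witt theorem for Clifford algebras, valid in every characteristic, the associated graded algebra is $\Lambda E\otimes\mathcal O_L$. In particular, $B$ is locally free of finite rank over $\mathcal O_L$.

Let $e_a$ and $t_a$ be dual local bases of $E$ and $E^\vee$. The global section $\tau=\sum t_ae_a$ of $A\otimes B$ has degree $1$, and
$$\delta\tau=Q_s,\qquad\tau^2=\beta.$$
Give the $(A,B)$-bimodule $P=A\otimes B$ the operator $D_P(x)=\delta x+\tau x$. It is $A$-linear, satisfies the Leibniz rule for the right $B$-action, and has square $f-W$. We obtain adjoint functors
$$\Phi N=P\otimes_BN=A\otimes N,\qquad\Psi M=\mathcal Hom_A(P,M)=\mathcal Hom(B,M)$$
between curved modules over $(B,\delta,W)$ and over $(A,0,f)$.

Explicitly, $D_{\Phi N}=D_N+\tau$. On $\Psi M$ we have
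$$(b\varphi)(x)=(-1)^{|b|(|\varphi|+|x|)}\varphi(xb),$$
$$(D\varphi)(x)=D_M\varphi(x)-(-1)^{|\varphi|}\Big(\varphi(\delta x)+\sum t_a\varphi(e_ax)\Big).$$
Both are dg functors, are exact, and preserve direct sums. So they descend to an adjoint pair on coderived categories. The functor $\Phi$ preserves coherence.

**Step 1: the counit is invertible.** We have $\Phi\Psi M=\mathcal Hom(B,A\otimes M)$. Let $t_a'$ and $t_a''$ be the actions of $t_a$ on the two factors of $A\otimes M$. The $A$-module structure of $\Phi\Psi M$ is given by $t'$.

Let $F_{-j}$ consist of the maps vanishing on $B_{<j}$. This is a finite admissible filtration, with
$$\operatorname{gr}_{-j}=\mathcal Hom_{\mathcal O_X}(\Lambda^jE,A\otimes M).$$
The terms of $D$ involving $D_M$ and $\delta$ preserve the filtration. Since $x\wedge e_a=(-1)^{|x|}e_a\wedge x$, the other terms give
$$(\bar D\varphi)(x)=(-1)^{|\varphi|}\sum(t_a'-t_a'')\,\varphi(e_a\wedge x).$$

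Up to signs, this is the Koszul complex of the sequence $t_a'-t_a''$ on $A\otimes M$, which is locally $M[t']$. It is a resolution of $M$. Filter $M$ by $F_{-1}=0$ and $F_0=M$. The counit is then filtered, and on $\operatorname{gr}$ it is the augmentation of this resolution. Lemma 2.2(2) applies.

**Step 2: the unit is invertible.** The $B$-submodules $F_n=\mathcal Hom(B,A_{\le n}\otimes N)$ form an admissible filtration of $\Psi\Phi N$. The associated graded complex $\mathcal C$ is given by
$$\mathcal C^n=\mathcal Hom(B,\operatorname{Sym}^nE^\vee\otimes N),\qquad(\bar D\varphi)(x)=\sum t_a\big(e_a\varphi(x)-(-1)^{|\varphi|}\varphi(e_ax)\big).$$

For $m\ge0$, let $\mathcal G^m\subset\mathcal C$ consist in degree $n$ of the maps vanishing on $B_{<m-n}$. These subcomplexes form a decreasing filtration, finite in each degree, with $\mathcal G^0=\mathcal C$. On $\mathcal G^m/\mathcal G^{m+1}$ only the second term of $\bar D$ survives. Up to signs, this quotient is the tensor product of $N$ with the Koszul complex
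$$0\to\Lambda^mE^\vee\to\Lambda^{m-1}E^\vee\otimes E^\vee\to\cdots\to\operatorname{Sym}^mE^\vee\to0.$$
For $m\ge1$ this is a bounded exact complex of vector bundles, so it remains exact after tensoring. Hence $\mathcal G^1$ is exact.

Therefore the map $\mathcal C\to\mathcal C/\mathcal G^1=N$, given by $\varphi\mapsto\varphi(1)$ in degree zero, is a quasi-isomorphism. Filter $N$ by $F_{-1}=0$ and $F_0=N$. The unit is filtered, and on $\operatorname{gr}$ it induces a section of this quasi-isomorphism. Lemma 2.2(2) applies again.

So $\Phi$ is an equivalence of coderived categories. By Lemma 2.1(1), it is fully faithful on $\mathrm{Dcoh}$.

**Step 3: essential surjectivity on $\mathrm{Dcoh}$.** Let $M$ be a coherent factorization on $V$. Choose a coherent graded $\mathcal O_L$-submodule $M'$ that generates it over $A$, and set
$$M_n=A_{\le n}M'+A_{\le n-1}DM'.$$
Since $D^2=f\in A_{\le2}$, we have $DM_n\subset M_{n+1}$. Also $\operatorname{gr}M=\bigoplus M_n/M_{n-1}$ is a coherent $A$-module, on which $D$ induces an $A$-linear operator $\bar D_M$.

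The coherent $B$-submodules $F_n=\mathcal Hom(B,M_n)$ form an admissible filtration of $\Psi M$. Its associated graded complex is the coherent $A$-module $\mathcal Hom_A(A\otimes B,\operatorname{gr}M)$, with the $A$-linear differential
$$\bar D\varphi=\bar D_M\circ\varphi-(-1)^{|\varphi|}\varphi\circ\tau.$$
Here $\tau$ denotes left multiplication.

Locally, let $\partial_a$ be the odd derivation of $B$ with $\partial_ae_b=t_a(e_b)$. Then $\partial_a\tau+\tau\partial_a=t_a$ as operators on $A\otimes B$. So $h_a\varphi=(-1)^{|\varphi|}\varphi\circ\partial_a$ satisfies
$$\bar Dh_a+h_a\bar D=t_a.$$
Thus $\bigoplus_nH^n(\operatorname{gr}\Psi M)$ is a coherent $A$-module killed by $E^\vee$. It is therefore coherent over $\mathcal O_L$. As $X$ is quasi-compact, only finitely many summands are nonzero.

By Lemma 2.2(1), $\Psi M$ is isomorphic in $\mathrm{D^{co}}$ to the coherent module $T_m$ for $m\gg0$. Hence $M\cong\Phi T_m$, and by Lemma 2.1(1) this holds in $\mathrm{Dcoh}$. $\square$

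## 4. Proof of Theorem A

Take $\beta=0$. Then $B=K\otimes\mathcal O_L$, where $K=(\Lambda E,\delta)$ is the Koszul algebra of $s$. Let $\mathfrak a=\ker(K\to\mathcal O_Z)$.

Since $De+eD=s(e)$, a curved module killed by $E$ is killed by $\mathfrak a$. Such modules are exactly the factorizations of $w$ on $Z$. We obtain a functor
$$\iota_*:\mathrm{Dcoh}(Z,w)\to\mathrm{Dcoh}(\mathbf Z,W),\qquad\text{with}\qquad\Phi\iota_*=\Theta.$$

**Proposition 4.1.** *For every $s$, the image of $\iota_*$ generates $\mathrm{Dcoh}(\mathbf Z,W)$.*

*Proof.* Let $N$ be coherent. The submodules $F_{-j}=(\Lambda^{\ge j}E)N$ form a finite admissible filtration, by the Leibniz rule. Each graded piece is killed by $E$, so each $H_n$ of Lemma 2.2 lies in the image of $\iota_*$. Finally, $N$ is a finite iterated extension of the objects $T_n/T_{n-1}\cong H_n[1]$. $\square$

**Lemma 4.2.** *If $\mathcal J$ is an injective quasi-coherent sheaf on $X$, then $\mathcal Hom(-,\mathcal J)$ is exact on coherent sheaves.*

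*Proof.* Choose an atlas $u:U\to X$ with $U$ affine. The morphism $u$ is affine because $X$ has affine diagonal. Embed $u^*\mathcal J$ in an injective $\mathcal J'$. The resulting monomorphism $\mathcal J\to u_*\mathcal J'$ splits, and $\mathcal Hom(-,u_*\mathcal J')=u_*\mathcal Hom(u^*-,\mathcal J')$ is exact on coherent sheaves. $\square$

By Theorem B and Proposition 4.1, Theorem A reduces to the following statement.

**Proposition 4.3.** *If $s$ is regular, then $\iota_*$ is fully faithful.*

*Proof.* By Corollary 2.3, it suffices to prove that $\iota_*$ is bijective on $\operatorname{Hom}(M,\mathcal F)$, where $M$ is any coherent factorization and $\mathcal F$ is a coherent sheaf on $Z$ killed by $w$.

*A resolution.* Let
$$K'=K\otimes\big(L^{-1}\xrightarrow{W}\mathcal O_X\big)$$
be the Koszul algebra of $(s,W)$. This is an ordinary dg $\mathcal O_X$-algebra in nonpositive degrees, and $\mathcal F$ is a dg $K'$-module in degree zero.

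Every complex of sheaves in degrees $\ge0$ embeds in a complex $\mathcal J^\bullet$ of injectives in degrees $\ge0$. By adjunction, every dg $K'$-module in degrees $\ge0$ embeds in a module $\mathcal Hom_{\mathcal O_X}(K',\mathcal J^\bullet)$, which again lies in degrees $\ge0$. Iterating, resolve $\mathcal F$ by such modules. Let $J$ be the total complex. Then $\mathcal F\to J$ is a quasi-isomorphism, and it lands in the dg submodule $J^{\mathfrak a}$ annihilated by $\mathfrak a$.

Since $s$ is regular, $K'\to K'/\mathfrak aK'$ is a quasi-isomorphism of bounded complexes of coherent sheaves. By Lemma 4.2, each inclusion
$$\mathcal Hom(K',\mathcal J^\bullet)^{\mathfrak a}=\mathcal Hom(K'/\mathfrak aK',\mathcal J^\bullet)\subset\mathcal Hom(K',\mathcal J^\bullet)$$
is a quasi-isomorphism. The double complex defining $J$ lies in the first quadrant, so $J^{\mathfrak a}\to J$ is a quasi-isomorphism. Hence so is $\mathcal F\to J^{\mathfrak a}$.

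*Folding.* Let $\theta\in K'\otimes\mathcal O_L$ be the canonical section of $L^{-1}\otimes L$, where $L^{-1}\subset(K')^{-1}$. It has degree $1$, and it satisfies $\theta^2=0$ and $\delta\theta=W$. So
$$\widetilde J=J\otimes\mathcal O_L,\qquad D=d_J+\theta,$$
is a curved module over $(B,\delta,W)$. Its submodule $\widetilde J^{\mathfrak a}=J^{\mathfrak a}\otimes\mathcal O_L$ is a factorization on $Z$.

The filtration $F_n=\bigoplus_{j\le n}J^j\otimes\mathcal O_L$ is admissible, with $\bar D=d_J$. The same holds for $J^{\mathfrak a}$ and $\mathcal F$. By Lemma 2.2(2),
$$\iota_*\mathcal F\xrightarrow{\sim}\widetilde J\ \text{ in }\mathrm{D^{co}}(\mathbf Z,W),\qquad\mathcal F\xrightarrow{\sim}\widetilde J^{\mathfrak a}\ \text{ in }\mathrm{D^{co}}(Z,w).$$

*Injectivity.* As a graded $K$-module, $K'=K\oplus(K\otimes L^{-1})[1]$. So the graded $B$-module $\widetilde J$ is a direct sum of shifts of modules $\mathcal Hom_{\mathcal O_L}(B,\mathcal J\otimes\mathcal O_L)$ with $\mathcal J$ injective. Such a module represents the exact functor $N\mapsto\operatorname{Hom}_{\mathcal O_X}(N^0,\mathcal J)$, so it is injective. In a locally noetherian category, direct sums of injectives are injective. Thus $\widetilde J$ is injective as a graded $B$-module.

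The functor $(-)^{\mathfrak a}$ is right adjoint to the exact functor $\iota_*$. Hence $\widetilde J^{\mathfrak a}$ is injective as a graded module on $Z$. Lemma 2.1 now identifies the map induced by $\iota_*$ with the bijection
$$\operatorname{Hom}(M,\mathcal F)=\operatorname{Hom}_{\mathrm{Ho}}(M,\widetilde J^{\mathfrak a})=\operatorname{Hom}_{\mathrm{Ho}}(\iota_*M,\widetilde J)=\operatorname{Hom}(\iota_*M,\iota_*\mathcal F).\qquad\square$$

## 5. Proofs of Theorems C and D

The pair $(V,W+Q_s)$ is a first-order model. By Theorem B and Proposition 4.1, the image of $\Theta$ generates all of $\mathrm{Dcoh}(V,W+Q_s)$. Also, if a proper ideal of a noetherian local ring is generated by a regular sequence of length $r$, then any $r$ generators form a regular sequence. So Theorem C follows from Theorem D, which we now prove.

By flatness, for any local lift $W$ of $w$, the difference $f-W$ defines a polynomial on the fibres of $C$ with coefficients in $I/I^2$. Condition (M2) says that this polynomial has degree at most one and that its linear coefficients generate $I/I^2$. This is independent of the lift and the coordinates, and can be checked after faithfully flat base change. So the presentation in (M2) exists over the local ring of any atlas at any point of $Z$.

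### Step 1: the image of $\Theta$ generates $\mathrm{Dcoh}(Y,f)_C$

This step proves (a) $\Leftrightarrow$ (b).

Let $Z_0\subset Z$ be the zero locus of $w$, and let $C_0=p^{-1}(Z_0)$. By Corollary 2.3 and the filtration by powers of $I$, the category is generated by coherent sheaves $\mathcal F$ on $C_0$. It suffices to give $\mathcal F$ a finite resolution by pullbacks of coherent sheaves on $Z_0$. We recall the standard construction.

Let $\mathcal V$ be the vector bundle on $Z_0$ of fibrewise affine functions on $C_0$, and let $h\in\mathcal V$ be the constant function $1$. With $\mathcal S=\operatorname{Sym}\mathcal V$, we have $p_*\mathcal O_{C_0}=\mathcal S/(h-1)$. Choose a coherent $\mathcal O_{Z_0}$-submodule $\mathcal F'$ generating $p_*\mathcal F$. The Rees module $\mathcal R=\bigoplus_{n\ge0}\mathcal V^n\mathcal F'$ is a coherent graded $\mathcal S$-module, and $\mathcal R/(h-1)\mathcal R=p_*\mathcal F$.

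Consider the Koszul resolution $\mathcal S\otimes\Lambda^\bullet\mathcal V\otimes\mathcal R\to\mathcal R$, with tensor products over $\mathcal O_{Z_0}$. It is the union of the subcomplexes $\mathcal K_n$ with terms
$$\mathcal S\otimes\Lambda^j\mathcal V\otimes\mathcal R_{\le n-j}.$$
The quotient $\mathcal K_n/\mathcal K_{n-1}$ is $\mathcal S$ tensored with the degree $n$ part of the Koszul complex $\Lambda^\bullet\mathcal V\otimes\mathcal R$. That part is exact for $n\gg0$, because Koszul homology is coherent over $\mathcal S$ and killed by $\mathcal V$. So $\mathcal K_n$ resolves $\mathcal R$ for $n\gg0$.

Reduction modulo $h-1$ is exact on graded modules, being the direct limit along $h$. Applying it to $\mathcal K_n$ gives the required resolution.

### Step 2: reduction to local rings

Call a pair $(M,N)$ of quasi-coherent factorizations on $Z$ *good* if $\Theta$ is bijective on $\operatorname{Hom}_{\mathrm{D^{co}}}(M,N[n])$ for all $n$. Call $X$ *good* if all coherent pairs are good, which is condition (b). We use the same terms after base change.

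Goodness is preserved by cones and summands in either variable, and by direct sums in the first. For coherent $M$, it is preserved by filtered colimits in $N$, by Lemma 2.1(1). Using (2.1), we obtain:

> If $X$ is good and $M$ is a countable increasing union of coherent subfactorizations, then $(M,N)$ is good for every $N$.

Let $v:X'\to X$ be a flat affine morphism of stacks, and write $v$ also for its base changes. The functors $v^*$ and $v_*$ are exact and preserve direct sums, so they are adjoint on coderived categories. Both commute with $\Theta$, compatibly with the adjunction. Therefore
$$(M,v_*N')\text{ is good}\iff(v^*M,N')\text{ is good}.\tag{5.1}$$

**(i) If $X$ is good and $v:X'=\operatorname{Spec}R\to X$ is smooth, then $X'$ is good.**

Let $M'$ and $N'$ be coherent factorizations on $Z\times_XX'$. As $v$ is affine and of finite type, $v_*M'$ is locally countably generated. It is thus a countable increasing union of coherent subfactorizations. By (5.1), $(v^*v_*M',N')$ is good. It remains to show that $M'$ lies in the thick subcategory generated by $v^*v_*M'$.

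Write $X'\times_XX'=\operatorname{Spec}R_2$, with projections $\pi_1$ and $\pi_2$. Then $v^*v_*M'=\pi_{2*}\pi_1^*M'$. The diagonal is a section of a smooth affine morphism, hence a regular closed immersion. So $R$ has a finite resolution $P_\bullet$ by finitely generated projective $R_2$-modules.

Via $\pi_1$, the augmented complex $P_\bullet\to R$ is a bounded exact complex of flat $R$-modules. Thus $\pi_{2*}(P_\bullet\otimes_{R_2}\pi_1^*M')$ is a finite resolution of $M'$. Its terms are summands of finite sums of copies of $v^*v_*M'$, as required.

**(ii) An affine base $\operatorname{Spec}R$ is good if and only if every $\operatorname{Spec}R_{\mathfrak p}$ is good.**

Let $v$ be the localization map. For coherent $M$ and $N$, adjunction and Lemma 2.1(1) give
$$\operatorname{Hom}(v^*M,v^*N)=\operatorname{Hom}(M,N_{\mathfrak p})=\operatorname{Hom}(M,N)_{\mathfrak p}.$$
The same holds on $Y$. The objects $v^*M$ generate the localized category, by Corollary 2.3. Since bijectivity of an $R$-linear map can be checked at primes, (ii) follows.

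**(iii) If $u:U\to X$ is a split atlas and every affine open of $U$ is good, then $X$ is good.**

Finite intersections of affine opens of $U$ are affine, because $u$ is affine and $X$ has affine diagonal. A coherent $N$ is a summand of $u_*u^*N=N\otimes u_*\mathcal O_U$. The latter has a finite Čech resolution by finite sums of objects $v_*v^*N$, where $v$ is the restriction of $u$ to an affine open. Now apply (5.1).

Together, (i)–(iii) show that if $X$ is good, then so is $\operatorname{Spec}\mathcal O_{U,z}$ for every point $z$ of every atlas. They also give the converse for a split atlas. Points outside $Z_U$ are trivially good.

From now on let $z\in Z_U$ and $R=\mathcal O_{U,z}$, with maximal ideal $\mathfrak m$ and residue field $k$. Put $S=R/I$. Base change to $R$, trivialize $L$, and choose a presentation as in (M2). Factorizations may now be regarded as $\mathbb Z/2$-graded.

### Step 3: reduction to the linear model

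Each $Y\otimes_RR/I^n$ is a nilpotent thickening of $C=\mathbb A^r_S$, so it is affine. Call its ring $A_n$.

We construct compatible elements $g_1,\dots,g_r\in A_n$ such that $f=W+\sum g_js_j$ in $A_{n+1}$. These products are well defined because $s_j\in I$. For $n=1$, take $g_j=t_j$. Given the elements for $n$, lift them to $A_{n+2}$. The error then lies in
$$I^{n+1}A_{n+2}=\sum s_jI^nA_{n+2},$$
so it can be removed by changing the lifts by elements of $I^nA_{n+2}$. This gives the elements for $n+1$.

The maps $(R/I^n)[t_1,\dots,t_r]\to A_n$ sending $t_j$ to $g_j$ are isomorphisms modulo the nilpotent ideal $I$. As $A_n$ is flat over $R/I^n$, they are isomorphisms.

These maps identify coherent factorizations of $f$ on $Y$ supported on $C$ with coherent factorizations of $W+\sum t_js_j$ on $\mathbb A^r_R$ supported on $\mathbb A^r_S$. The identification respects exact sequences and $\Theta$. By Lemma 2.1(3) and Theorem B,
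$$\operatorname{Spec}R\text{ is good}\iff\iota_*:\mathrm{Dcoh}(\operatorname{Spec}S,w)\to\mathrm{Dcoh}(\mathbf Z,W)\text{ is fully faithful}.\tag{5.2}$$
Here $\mathbf Z$ is defined by the Koszul algebra $K$ of $s_1,\dots,s_r$.

### Step 4: (c) implies (b) for a split atlas

We prove that $\operatorname{Spec}R$ is good, by induction on $\dim R$. If $z$ is critical, this follows from (c), Proposition 4.3 and (5.2). So suppose $w\notin\mathfrak m^2S$.

We claim that every factorization of $w$ with components of finite length is zero in $\mathrm{Dcoh}(\operatorname{Spec}S,w)$. If $w$ is a unit, this follows from Corollary 2.3. Otherwise, the same corollary reduces the claim to showing $k\cong0$.

Choose a quotient $S'$ of $S/\mathfrak m^2S$ of length two in which $w\ne0$. Consider the factorization
$$\mathcal M=\big(k\xrightarrow{\,1\mapsto w\,}S'\longrightarrow k\big),$$
whose second map is the residue map. The inclusion $k\cong wS'\subset\mathcal M^0$ is a morphism $k\to\mathcal M$. Its cokernel $(k\xrightarrow{0}k\xrightarrow{1}k)$ is contractible, so it is invertible in $\mathrm{Dcoh}$. It is also null-homotopic, by the identity map $k\to\mathcal M^{-1}$. This proves the claim.

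Now let $M$ and $N$ be coherent. By the claim and passage to directed unions, $(M,N')$ is good for every $\mathfrak m$-power torsion factorization $N'$. For $x\in\mathfrak m$, the scheme $\operatorname{Spec}R_x$ is good by induction and (ii). So $(M,N_x)$ is good, by (5.1).

Choose generators $x_1,\dots,x_d$ of $\mathfrak m$. The bounded complex of factorizations
$$N\to\bigoplus_aN_{x_a}\to\bigoplus_{a<b}N_{x_ax_b}\to\cdots\to N_{x_1\cdots x_d}$$
has $\mathfrak m$-power torsion cohomology. Its cohomology objects, and all its terms after the first, form good pairs with $M$. Breaking it into short exact sequences shows that $(M,N)$ is good.

### Step 5: (b) implies (c)

Suppose $\operatorname{Spec}R$ is good and $w\in\mathfrak m^2S$. Changing the lift $W$ amounts to translating the coordinates $t_j$, so we may assume $W\in\mathfrak m^2$. Write
$$W=\sum_{j=1}^ma_jb_j,\qquad a_j,b_j\in\mathfrak m.$$
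Let $P=\Lambda(R^m)$, with exterior multiplications $\xi_j$ and contractions $\xi_j^*$. The operator $D_P=\sum(a_j\xi_j^*+b_j\xi_j)$ makes $P$ a factorization of $W$ by finite free modules.

The functor $\operatorname{Hom}^\bullet_K(K\otimes P,-)=\operatorname{Hom}^\bullet_R(P,-)$ is exact. It takes absolutely acyclic modules to acyclic complexes, so it computes morphisms from $K\otimes P$ in $\mathrm{Dcoh}(\mathbf Z,W)$. The same holds for $S\otimes P$ over $S$. Hence, for every coherent factorization $N$ over $S$, the composite
$$\operatorname{Hom}(S\otimes P,N)\xrightarrow{\iota_*}\operatorname{Hom}(\iota_*(S\otimes P),\iota_*N)\longrightarrow\operatorname{Hom}(K\otimes P,\iota_*N)$$
is the identity of $H^0\operatorname{Hom}^\bullet_R(P,N)$.

The first arrow is bijective by (5.2), so the second is too. The objects $\iota_*N$ generate, by Proposition 4.1. Thus the surjection $K\otimes P\to\iota_*(S\otimes P)$ is invertible, and its kernel $\mathfrak a\otimes P$ is zero in $\mathrm{Dcoh}(\mathbf Z,W)$. In particular, the $\mathbb Z/2$-graded complex
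$$\operatorname{Hom}^\bullet_R(P,\mathfrak a\otimes P)=\mathfrak a\otimes_R\operatorname{End}_R(P)$$
is acyclic.

The algebra $\operatorname{End}_R(P)$ has a basis of ordered square-free monomials in the $\xi_j$ and $\xi_j^*$. Its differential is the odd derivation with $\xi_j\mapsto a_j$ and $\xi_j^*\mapsto b_j$. As a complex, it is therefore the Koszul complex $\operatorname{Kos}(a,b)$ with degrees reduced modulo two. So the bounded complex $\mathfrak a\otimes_R\operatorname{Kos}(a,b)$ is acyclic.

Let $T$ be a bounded complex of finite $R$-modules and let $x\in\mathfrak m$. If $T\otimes\operatorname{Kos}(x)$ is acyclic, then $x$ acts bijectively on the cohomology of $T$, so $T$ is acyclic by Nakayama's lemma. Applying this $2m$ times shows that $\mathfrak a$ is acyclic.

Hence $K\to S$ is a quasi-isomorphism, and $s_1,\dots,s_r$ is a regular sequence. This completes the proofs of Theorems C and D. $\square$

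## 6. Examples

**Example 6.1 (a non-regular section).** On $\mathbb A^3_{\mathbb C}$, take $s=(xy,xz)$ and $W=y+(x-1)^2$. The section fails to be regular exactly along the plane $x=0$. There $w$ restricts to $y+1$, so the plane contains no critical point. By Theorem C, $\Theta$ is an equivalence. The categories are nonzero, since near $(1,0,0)$ the pair $(Z,w)$ is a line with potential $(x-1)^2$.

**Example 6.2 (nonlinear and non-extendable potentials).** Suppose $X$ has a split atlas and $s$ is regular. For any $g\in\Gamma(V,I^2\mathcal O_V\otimes L)$, of any degree along the fibres, Theorem D gives
$$\mathrm{Dcoh}(Z,w)\simeq\mathrm{Dcoh}(V,W+Q_s+g)_C.$$

Next let $Z$ be an effective Cartier divisor, and let $w\in\Gamma(Z,L)$ be a section that need not extend to $X$. The local extensions of $w$ form a torsor under $I\otimes L$. Let $Y$ be its total space and $f$ the tautological extension. Locally $f=W+ts$, so Theorem D gives $\mathrm{Dcoh}(Z,w)\simeq\mathrm{Dcoh}(Y,f)_C$.

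**Example 6.3 (the split atlas is needed in Theorem C).** Let $k$ have characteristic $2$, and let $G=\{1,g\}$ interchange the coordinates of $\mathbb A^2_k$. Take
$$X=[\mathbb A^2/G],\qquad L=E=\mathcal O_X,\qquad s=0,\qquad W=x+y+xy.$$
Then $Z=X$. The zero fibre $(1+x)(1+y)=1$ is smooth, so the atlas $\mathbb A^2$ has no critical points. Condition (3) of Theorem C holds vacuously.

The operator $\rho=1+(1+x)g$ acts on every equivariant $k[x,y]$-module. It commutes with all equivariant homomorphisms and satisfies $\rho^2=W$. So $(D+\rho)^2=0$ on every factorization. The functor
$$M\longmapsto(M^0\oplus M^1,\ D+\rho)$$
to differential vector spaces preserves homotopies, cones and exact sequences. Its homology therefore descends to $\mathrm{Dcoh}(X,W)$.

On the skyscraper $k$ at the origin, $D+\rho=0$, so the homology is nonzero. Hence $\operatorname{End}(k)\ne0$ in $\mathrm{Dcoh}(X,W)$. By adjunction and Lemma 2.1(1),
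$$\operatorname{End}(\Theta k)=\operatorname{Hom}(k,k[t])=\bigoplus_{n\ge0}\operatorname{End}(k)\,t^n,$$
and $\Theta$ induces the inclusion of the summand $n=0$. So $\Theta$ is not full.
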